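\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem*{thmnn}{Theorem}
\newtheorem*{mt}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\real}{\mathop{\rm Re}}
\newcommand{\imag}{\mathop{\rm Im}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}

\title{The Error Term in Transition Mean Values of Shifted Convolution Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic Hecke cusp form for $SL_2(\Z)$. Petrow evaluated the shifted convolution sums $\sum_n\lambda_f(n)\lambda_f(n+h)$ of length $X$, summed over $h\le Y$, with error $O(X^{1/2}Y^{71/192})$. We lower the exponent $71/192=0.3697\ldots$ unconditionally to $0.3522\ldots$. We also show that the exponent $1/4+\eps$ is admissible for almost all $Y$, and that no exponent below $1/4$ is admissible for all $Y$. The main step is a new bound for the partial sums of the Hecke eigenvalues of a Maass cusp form, improving L\"u's exponent $0.3632\ldots$.
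\end{abstract}

\maketitle

Fix a holomorphic Hecke cusp form of weight $k$ for $\Gamma=SL_2(\Z)$, and write it as
\[f(z)=\sum_{n\ge1}\lambda_f(n)n^{\frac{k-1}{2}}e(nz),\qquad \lambda_f(1)=1,\qquad e(z)=e^{2\pi iz}.\]
Our subject is the averaged shifted convolution sum
\[S(X,Y):=\sum_{1\le h\le Y}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\left(\frac{n(n+h)}{X^2}\right)^{\frac{k-1}{2}}e^{-\frac{n+h}{X}}.\]
Petrow \cite{Petrow} discovered that its behavior changes when $Y^2$ is comparable to $X$, much as Conrey, Farmer and Soundararajan \cite{CFS} had found for double sums of the Jacobi symbol. The change is described by the function
\[c_f(\alpha):=\frac{\pi^{3/2}}{2}\,\alpha\sum_{n\ge1}\lambda_f(n)^2W_k(\pi^2n\alpha),\qquad
W_k(x):=\frac1{2\pi i}\int_{(2)}\frac{\Gamma(s+k-1)\Gamma(s-\frac12)}{\Gamma(2-s)}x^{-s}\,ds,\]
which decays rapidly at infinity and tends at the origin to $c_f(0):=\Gamma(k)L(1,\sym^2f)/(2\zeta(2))$.

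\begin{thmnn}[Petrow]
For $1\le Y\le X$,
\[S(X,Y)=\left(c_f\left(\frac{Y^2}{X}\right)-c_f(0)\right)X+O_k\left(X^{\frac12}Y^{\frac{71}{192}}\right).\]
Under the Ramanujan conjecture for Maass forms, $\frac{71}{192}$ may be replaced by $\frac13$.
\end{thmnn}

We improve the unconditional error term. Put
\[\kappa:=\frac{18042}{51221}=0.35223\ldots<\frac6{17}.\]
Our Main Theorem, stated in section 4, treats a general cut-off in $n$, as Petrow's does. For $S(X,Y)$ it gives the following.

\begin{cor}\label{cor1}
Let $\eps>0$ be small. For all $X>0$ and $Y\ge1$,
\[S(X,Y)=\left(c_f\left(\frac{Y^2}{X}\right)-c_f(0)\right)X+O_{k,\eps}\left(X^{\frac12}Y^{\kappa+\eps}\right).\]
Moreover:
\begin{itemize}
\item $\kappa$ may be replaced by $\frac14$ if $Y$ avoids a set which is independent of $X$ and meets each interval $[1,Z]$ in measure $O_{k,\eps}(Z^{1-\eps})$;
\item the formula is false, even for $1\le Y\le X$, if $\kappa+\eps$ is replaced by a number less than $\frac14$.
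\end{itemize}
\end{cor}

The exponent in Petrow's theorem comes from a bound for $\sum_{n\le x}\lambda(n)$, where the $\lambda(n)$ are the Hecke eigenvalues of a Maass cusp form. For this sum Hafner and Ivi\'c \cite{HI} give the exponents $\frac25$ and $\frac13(1+\theta)$, where $\theta=\frac7{64}$ is admissible by Kim and Sarnak \cite{Kim}. The best published exponent that we know of is L\"u's $\frac{1027}{2827}=0.36328\ldots$ \cite{Lu}; see the account in \cite{Jaasaari}. Most of this paper is devoted to improving it.

\begin{thm}\label{maass}
Let $\lambda(n)$ be the Hecke eigenvalues of a Maass cusp form for $\Gamma$ with Laplace eigenvalue $\frac14+t^2$, $t>0$. For every $\eps>0$ there is $A=A(\eps)$ such that, for $x\ge1$,
\[\sum_{n\le x}\lambda(n)\ll_\eps t^{A}x^{\kappa+\eps}.\]
\end{thm}

One expects both results to hold with $\kappa=\frac14$ and no exceptional set. We do not prove this, nor do we reach the exponent $\frac13$ that the Ramanujan conjecture would give.

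A word on notation. We write $\int_{(c)}$ for an integral up the line $\real s=c$. The letter $C$ denotes an absolute constant that may change from line to line. Implied constants may depend on $\eps$, on the order of a derivative, on an arbitrarily large exponent $A$, and on $k$ where $f$ occurs. They never depend on a Maass form. Finally, $U\lle V$ means $|U|\ll x^{C\eps}V$.

\section{Connections with Exponential Sums on $GL_2$}

The classical way to bound $\sum_{n\le x}\lambda(n)$ is to smooth the endpoint over a length $H_0$ and apply Voronoi summation. The smoothing costs about $\sum_{|n-x|\le H_0}|\lambda(n)|$. Each dyadic scale $H\ge H_0$ then contributes roughly
\begin{equation}\label{dual}
\left(\frac xH\right)^{\frac12}\frac1N\sum_{n\asymp N}\lambda(n)e(\pm2\sqrt{nx}),\qquad N=\frac{x}{H^2}.
\end{equation}

We estimate the cost of smoothing by H\"older's inequality and an eighth moment. Such moments are a familiar consequence of functoriality; see for example \cite{LauLu}. To keep the degree low we use the symmetric square $L$-function of the fourth symmetric power, an idea of Kim and Sarnak \cite{Kim}. Together with the trivial bound for \eqref{dual}, this gives the exponent $\frac{67}{187}=0.3582\ldots$.

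To go further one needs cancellation in \eqref{dual} when the phase has size $N^\beta$ with $\beta\ge\frac{134}{81}=1.654\ldots$. Jutila's method \cite{Jutila} gives cancellation in such sums for $\beta<\frac32$. Holowinsky, Munshi and Qi \cite{HMQ}, building on \cite{AHLQ}, reached $\beta<1.63651\ldots$ for holomorphic forms and certain other phases. They average over prime moduli, remove the coefficients by Cauchy's inequality, and estimate the resulting double exponential sum by a two-dimensional van der Corput method, treating its phase as almost separable.

Our reduction to a double sum follows their plan, although we work with the boundary distribution of the Maass form in place of Bessel functions. The new point is the treatment of the double sum. Its phase is essentially
\[\frac xm-\frac xn+\frac{2x}{bmn},\]
and we make use of the mixed term. We difference in $m$ alone, over so long a range that the mixed term produces nearly square root cancellation in $n$. An exponent pair then gives a further saving in $m$. The result, Proposition \ref{key}, is a power saving up to $\beta=\frac74$.

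\section{Preliminaries}

Let $F(z)=y^k|f(z)|^2$, and write $F(\alpha+iy)=\sum_{h\in\Z}a_h(y)e(h\alpha)$. For $h\ge1$,
\begin{equation}\label{ah}
a_h(y)e^{-2\pi hy}=y^k\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)(n(n+h))^{\frac{k-1}2}e^{-4\pi(n+h)y}.
\end{equation}
The quantity to be estimated is
\[\mathcal E(y,Y):=\sum_{1\le h\le Y}a_h(y)e^{-2\pi hy}-\frac{c_f(4\pi yY^2)-c_f(0)}{(4\pi)^k}.\]

As in \cite{Petrow} we use the spectral decomposition, for which see \cite{Iwaniec}. Let
\[u_j(\alpha+iy)=\rho_j\sqrt y\sum_{n\ne0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(n\alpha)\]
run over an orthonormal basis of Hecke--Maass cusp forms. Here $t_j>1$, the numbers $\lambda_j(-n)=\pm\lambda_j(n)$ are real, and $\rho_j\ll t_je^{\pi t_j/2}$. There are $O(T^2)$ forms with $t_j\le T$. By \cite[Ch.~8]{Iwaniec},
\begin{equation}\label{RS}
\sum_{1\le n\le Z}\lambda_j(n)^2\ll t_j^{\eps}Z.
\end{equation}
Repeated use of the self-adjointness of the Laplacian gives $\langle F,u_j\rangle\ll t_j^{-A}$. The integral of $F$ against the Eisenstein series $E(z,s)$ is
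\[R(s)=(4\pi)^{1-k-s}\Gamma(s+k-1)D(s),\qquad D(s)=\sum_{n\ge1}\frac{\lambda_f(n)^2}{n^s}=\frac{\zeta(s)L(s,\sym^2f)}{\zeta(2s)}.\]
Put $\mathcal K_t(u)=e^{-u}K_{it}(u)$, $d_t(h)=\sum_{ab=h}(a/b)^{it}$ and $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For $h\ge1$ the spectral expansion of $F$ gives
\begin{equation}\label{spec}
\frac{a_h(y)e^{-2\pi hy}}{\sqrt y}=\sum_j\langle F,u_j\rangle\rho_j\lambda_j(h)\mathcal K_{t_j}(2\pi hy)
+\frac1{2\pi}\int_\R\frac{R(\frac12+it)}{\zeta^*(1-2it)}d_t(h)\mathcal K_t(2\pi hy)\,dt.
\end{equation}
The quotient in the integral is even, grows at most polynomially, and is $O(t^2)$ near $0$.

In the formula $K_{it}(u)=\frac1{8\pi i}\int_{(1)}\Gamma(\frac{s+it}2)\Gamma(\frac{s-it}2)(u/2)^{-s}ds$, move the contour to $\real s=-1$ if $u<1$. This shows that, uniformly for $u>0$,
\[|\mathcal K_t(u)|+|u\mathcal K_t'(u)|\ll(|t|^{-1}+|t|^C)e^{-\pi|t|/2}.\]
Hence, if $\Delta$ is locally of bounded variation and tends to $0$ at $0$,
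\begin{equation}\label{ps}
\int_0^Y\mathcal K_t(2\pi uy)\,d\Delta(u)\ll(|t|^{-1}+|t|^C)e^{-\pi|t|/2}\|\Delta\|_Y,\qquad
\|\Delta\|_Y:=|\Delta(Y)|+\int_0^Y|\Delta(u)|\frac{du}u.
\end{equation}
We shall apply this to
\[A_j(u)=\sum_{1\le n\le u}\lambda_j(n)\qquad\text{and}\qquad
\Delta_t(u)=\sum_{1\le n\le u}d_t(n)-\sum_\pm\zeta(1\pm2it)\frac{u^{1\pm it}}{1\pm it}.\]
The classical estimate in the divisor problem, with partial summation to handle the twist, gives
\begin{equation}\label{vor}
\Delta_t(u)\ll(|t|^{-1}+|t|^C)u^{\frac13+\eps}\qquad(u>0).
\end{equation}
A stronger form is recorded in \cite[\S3.1]{Petrow}.

Next, fix a Maass form and write $\lambda=\lambda_j$, $t=t_j$ and $\lambda^*(n)=\lambda(n)|n|^{-it}$. Its boundary distribution is
\[\tau(\phi):=\sum_{n\ne0}\lambda^*(n)\int_\R\phi(\alpha)e(n\alpha)\,d\alpha,\qquad\phi\in C_c^\infty(\R).\]
Automorphy takes the following form \cite[\S\S2--3]{MS}. If $\gamma=\left(\begin{smallmatrix}p&*\\q&r\end{smallmatrix}\right)\in\Gamma$ and $\phi$ vanishes near $p/q$, then
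\begin{equation}\label{aut}
\tau(\phi)=\tau(\phi|\gamma),\qquad(\phi|\gamma)(\beta):=|q\beta+r|^{-1-2it}\phi(\gamma\beta).
\end{equation}
The same is true with $t$ replaced by $-t$ throughout.

We need two results on oscillatory sums and integrals. The first is stationary phase \cite[Theorem 7.7.5]{Hormander}. Suppose that the real function $\phi'$ is bounded in $C^3$ and $\phi''\gg1$ on a fixed interval, and that a fixed compact subinterval of its interior contains the support of $g$ and a zero $u_0$ of $\phi'$. Then, for real $T\ne0$,
\begin{equation}\label{sp}
\int g(u)e(T\phi(u))\,du=\frac{e(T\phi(u_0)+\frac18\mathop{\rm sgn}T)}{|T\phi''(u_0)|^{1/2}}\,g(u_0)+O\left(\frac{\|g\|_{C^2}}{|T|}\right).
\end{equation}
The second is Bourgain's exponent pair \cite[Theorem 6]{Bourgain}; see \cite[\S3.3]{GK} for the definition. Suppose that $P\ge H^3$ and that $\Theta^{(r)}(u)=(1+o(1))(Pu^{-2})^{(r)}$ uniformly on $[H/2,2H]$ as $H\to\infty$, for each fixed $r\ge1$. Then, for any subinterval $\mathcal J$,
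\begin{equation}\label{ep}
\sum_{m\in\mathcal J}e(\Theta(m))\ll(P/H^3)^{\frac{13}{84}+\eps}H^{\frac{55}{84}+\eps}.
\end{equation}
The hypothesis is stable under bounded translations, so $m$ may run over any coset of $\Z$ in $\R$.

\section{Proof of Theorem}

We sum \eqref{spec} over $h\le Y$. The integral supplies the main term, and the sum over $j$ requires Theorem \ref{maass}.

\subsection{Eisenstein Series}

The main term below is that of \cite[Proposition 1]{Petrow}. We derive it again because we need the remainder in an explicit form, valid for all $y$.

\begin{prop}\label{eis}
For $y>0$ and $Y\ge1$, the integral in \eqref{spec} contributes to $\sum_{1\le h\le Y}a_h(y)e^{-2\pi hy}$ the amount
\[\frac{c_f(4\pi yY^2)-c_f(0)}{(4\pi)^k}+O\left(\sqrt y+\sqrt y\int_\R|t|e^{-|t|}\|\Delta_t\|_Y\,dt\right).\]
\end{prop}

\begin{proof}
Split the summatory function of $d_t$ into $\Delta_t$ and two smooth terms. By \eqref{ps}, the part coming from $\Delta_t$ is within the stated error. The two smooth terms contribute equally, by symmetry in $t$, and together give $\int_0^Ym(u)\,du$, where
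\[m(u)=\frac{\sqrt y}{2\pi i}\int_{(\frac12)}Q(s)u^{\frac12-s}\,2e^{-2\pi uy}K_{s-\frac12}(2\pi uy)\,ds,\qquad Q(s)=\frac{\pi^{1-s}R(s)}{\Gamma(1-s)}.\]
The function $Q$ is holomorphic and of polynomial growth for $\frac12\le\real s\le2$.

In the formula $2K_\nu(2z)=z^{-\nu}\int_0^\infty e^{-w-z^2/w}w^{\nu-1}dw$, rotate the path to $\arg w=\pm\pi/4$, taking the sign of $\imag\nu$. On that ray $|1-e^{-2z-z^2/w}|\ll z+\min(1,z^2/|w|)$. Therefore, for $z>0$ and $\real\nu\in\{\frac12,\frac32\}$,
\[2e^{-2z}K_\nu(2z)=\Gamma(\nu)z^{-\nu}+O\left(e^{-\pi|\imag\nu|/4}z^{1-\real\nu}\right).\]
Using this on either of the lines $\real s=1$ and $\real s=2$, we get
\[m(u)=\frac{\sqrt y}{2\pi i}\int_{(\frac34)}Q(s)\Gamma(s-\tfrac12)(\pi y)^{\frac12-s}u^{1-2s}\,ds+O\left(\min(y,u^{-2})\right).\]
The error integrates to $O(\sqrt y)$. With $\alpha=4\pi yY^2$, the first term integrates to
\[\frac{\pi^{3/2}\alpha}{2(4\pi)^k}\cdot\frac1{2\pi i}\int_{(\frac34)}D(s)\frac{\Gamma(s+k-1)\Gamma(s-\frac12)}{\Gamma(2-s)}(\pi^2\alpha)^{-s}\,ds.\]
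Moving the contour to $\real s=2$, across the pole at $s=1$, gives $(4\pi)^{-k}(c_f(\alpha)-c_f(0))$.
\end{proof}

\subsection{Maass Forms: Short Intervals}

Fix a smooth function $\varphi\ge0$ which is supported on $[-2,2]$ and equals $1$ on $[-1,1]$.

\begin{lemma}\label{eighth}
For $x\ge1$ we have $\displaystyle\sum_{n\ge1,\ |n-x|\le x^{15/17}}\lambda(n)^8\ll t^Cx^{\frac{15}{17}+\eps}$.
\end{lemma}

\begin{proof}
Write $\lambda(p)=\alpha_p+\alpha_p^{-1}$ with $|\alpha_p|\ge1$. Then $|\alpha_p|=1$ or $\alpha_p$ is real, and $|\alpha_p|\le p^{7/64}$ by \cite[Appendix 2]{Kim}. The third and fourth symmetric powers of the Maass form are cuspidal automorphic representations $\Pi_3$ and $\Pi_4$ \cite{Kim,KS1,KS2}. Consider the Euler product of degree $16$
\[Z(s)=\sum_{n\ge1}\frac{\mathfrak a(n)}{n^s}:=\zeta(s)L(s,\Pi_4,\sym^2)=\zeta(s)^2L(s,\Pi_4)\frac{L(s,\Pi_4\times\Pi_4)}{L(s,\Pi_3\times\Pi_3)}.\]

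Let $g_p=\mathrm{diag}(\alpha_p^4,\alpha_p^2,1,\alpha_p^{-2},\alpha_p^{-4})$. The coefficient of $p^{-rs}$ in $\log Z(s)$ is
\[\frac1r\left(1+\frac{(\tr g_p^r)^2+\tr g_p^{2r}}2\right)\ge\frac3{8r},\]
since $\tr g_p^{2r}=c^2+c-1\ge-\frac54$ with $c=\alpha_p^{4r}+\alpha_p^{-4r}$ real. Thus $\mathfrak a(p^r)\ge\frac3{8r}$. If $\alpha_p$ is real, then all sixteen local parameters are positive, and $\mathfrak a(p^r)\ge\alpha_p^{8r}$. As $|\lambda(p^r)|\le(r+1)|\alpha_p|^r$, we conclude that
\begin{equation}\label{maj}
\lambda(n)^8\le d(n)^{10}\mathfrak a(n).
\end{equation}

By Rankin--Selberg theory, $Z$ is a quotient of entire functions of finite order, and
\[Z(s)=\pm\mathcal G(s)Z(1-s),\qquad\mathcal G(s)=\prod_{l=1}^{16}\pi^{s-\frac12}\frac{\Gamma(\frac{1-s-i\mu_l}2)}{\Gamma(\frac{s+i\mu_l}2)},\]
where the $\mu_l$ are real, $|\mu_l|\le8t$ and $\sum\mu_l=0$. Let $Z_2$ be the Euler factor at $2$, and put $Z^\flat=Z/Z_2$. The partial symmetric square $L$-function of a cuspidal representation of $GL_r$ with trivial central character is holomorphic apart from possible simple poles at $0$ and $1$ \cite{BG,Takeda}. So $s(s-1)^2Z^\flat(s)$ is entire of finite order. Also $Z$ and $Z^\flat$ are uniformly bounded on $\real s=2$. The functional equation and the Phragm\'en--Lindel\"of principle now give
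\[s(s-1)^2Z^\flat(s)\ll(t+|s|)^C\qquad(-1\le\real s\le2).\]
Since $\mathfrak a(n)\ge0$, Landau's theorem shows that the series converges for $\real s>1$, and $Z(1+\eps)\ll t^C$.

We may suppose that $x$ is large. Put $U=x^{15/17}$ and $T=x/U$. Then
\[\sum_{n\text{ odd}}\mathfrak a(n)\varphi\left(\frac{n-x}U\right)=\frac1{2\pi iT}\int_{(2)}Z^\flat(s)x^s\Omega(s)\,ds,\qquad\Omega(s)=\int\varphi(u)\left(1+\frac uT\right)^{s-1}du.\]
For $s=\sigma+i\nu$ with $\sigma$ bounded, $\Omega(s)$ and $T\Omega'(s)$ are $O((1+|\nu|/T)^{-A})$. Move the contour to $\sigma=-\eps$. The residues contribute $O(t^CU\log x)$, and the part $|\nu|\le16t^2$ of the new line contributes $O(t^C)$. On the rest of the line, Stirling's formula gives
\[\mathcal G(s)=c_\pm|\nu|^{8+16\eps}e^{-16i\nu\log(|\nu|/2\pi e)}\left(1+O(t^2/|\nu|)\right),\]
while $Z(1-s)/Z_2(s)$ is a sum of pure exponentials in $\nu$ whose coefficients have absolute sum $O(t^C)$. The error in Stirling's formula contributes $O(t^CT^{7+16\eps})$. To each exponential in the main term we apply the second derivative test on dyadic ranges of $\nu$. The total is $O(t^CT^{15/2+16\eps})$, and $T^{15/2}=U$.

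By \eqref{maj}, this proves the lemma for the sum over odd $n$. Applying that result at $x/2^r$, we see that the $n$ with $2^r\,\|\,n$ contribute $\ll t^C(r+1)^82^{7r/8}(x/2^r)^{15/17+\eps}$. This can be summed over $r$, because $\frac78<\frac{15}{17}$.
\end{proof}

\subsection{Maass Forms: The Dual Sum}

In this subsection $x$ is large, $t\le x^\eps$ and $x^{0.27}\le H\le x^{0.3}$. Define
\[N=\frac x{H^2},\qquad M=\frac x{H^3},\qquad G=\left(MH^{-\frac{13}{42}}\right)^{\frac{28}{125}}.\]
Comparing exponents, one checks that
\begin{equation}\label{sizes}
x^{0.001}\le G\le x^{0.024},\qquad x^{0.1}\le M\le H,\qquad G^4\le MH^{-\frac{13}{42}},\qquad G^3N\le H^2.
\end{equation}
By a \emph{weight} we mean a smooth function $w$ supported on $[\frac12,2]$ with $w^{(r)}\ll x^{r\eps}$ for all $r\ge0$. Given a weight, put
\begin{equation}\label{vdef}
v(\omega)=w\left(\frac\omega H\right)e\left(\frac x\omega\right),\qquad V(\omega)=\sum_{m\in\Z}v(\omega+m).
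\end{equation}
The number $\tau(v)$ is the precise version of \eqref{dual}, and we shall save a factor $G^{1/2}$ over its trivial bound. We begin with the double sum described in section 1.

\begin{lemma}\label{double}
Let $1\le|b|\le2G$, $|\theta|\le1$ and $|\nu|\le x^{2\eps}G$, and let $w_1$ be a weight. If each of $m$ and $n$ runs over a coset of $\Z$ in $\R$, then
\[\Sigma:=\sum_{H/3\le n\le3H}\left|\sum_mw_1\left(\frac mH\right)m^{-i\nu}e\left(\frac xm+\frac{2x}{b(m+\theta)n}\right)\right|^2\lle\frac{MH^2}{|b|G^2}.\]
\end{lemma}

\begin{proof}
Let $\Lambda=\lceil|b|G^2H/M\rceil$. By \eqref{sizes}, $M\Lambda\asymp|b|G^2H$ and $G\Lambda\ll H^{29/42}$. To the inner sum apply van der Corput's inequality
\[\Big|\sum_mc_m\Big|^2\le\frac{3H}\Lambda\sum_{|j|<\Lambda}\left(1-\frac{|j|}\Lambda\right)\sum_mc_m\overline{c_{m+j}}.\]
Then sum over $n$ against $\Omega(n/H)$, where $\Omega\ge0$ is now a fixed smooth function supported on $[\frac14,4]$ and equal to $1$ on $[\frac13,3]$. This gives
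\begin{equation}\label{vdc}
\Sigma\ll\frac{H^3}\Lambda+H\max_{1\le j<\Lambda}\left|\sum_m\alpha_j(m)e\left(\frac{xj}{m(m+j)}\right)\sum_n\Omega\left(\frac nH\right)e\left(\pm\frac zn\right)\right|,
\end{equation}
where $\pm$ is the sign of $b$, and
\[\alpha_j(m)=w_1\left(\frac mH\right)\overline{w_1\left(\frac{m+j}H\right)}\left(1+\frac jm\right)^{i\nu},\qquad
z=\frac{2xj}{|b|(m+\theta)(m+\theta+j)}.\]
Since $|\nu|j\ll H$, the supremum and total variation of $\alpha_j$ are $\lle1$.

Put $L=Mj/(|b|H)$, so that $z\asymp LH^2$ and $LH\ge x^{0.07}$. If $n$ runs over $\xi+\Z$, Poisson summation gives
\[\sum_n\Omega\left(\frac nH\right)e\left(\frac zn\right)=\sum_{l\in\Z}e(-l\xi)\,H\int\Omega(u)e\left(\frac z{Hu}+lHu\right)du.\]
Integration by parts shows that the $l$ outside a range $L/C\le l\le CL$ contribute $O(1)$. There are $O(L)$ other terms, and \eqref{sp} evaluates each with error $O(1/L)$. So the sum over $n$ is
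\[\frac{e(\frac18)}{\sqrt2}\sum_{L/C\le l\le CL}e(-l\xi)\,\frac{z^{1/4}}{l^{3/4}}\,\Omega\left(\frac{\sqrt{z/l}}H\right)e\left(2\sqrt{lz}\right)+O(1).\]
For the lower sign we take complex conjugates. The term $O(1)$ contributes $O(H^2)$ to \eqref{vdc}, which is $O(H^3/\Lambda)$.

Fix $l$. Since $z$ is monotone in $m$, the factor $z^{1/4}l^{-3/4}\Omega(\sqrt{z/l}/H)$ has supremum and total variation $O((H/L)^{1/2})$. The phase of the sum over $m$ is
\[\Theta(m)=\frac{xj}{m(m+j)}\pm2\sqrt{lz}.\]
The $r$-th derivative of the second term is $O(LH^{1-r})=O(xjH^{-3-r})$. Hence
\[\Theta^{(r)}(m)=(1+O(\Lambda/H))\,(xjm^{-2})^{(r)},\]
and \eqref{ep} applies with $P/H^3=Mj$. After partial summation in $m$ and trivial summation over $l$, we obtain
\[\Sigma\lle\frac{H^3}\Lambda+H\left(\frac{M\Lambda}{|b|}\right)^{\frac12}(M\Lambda)^{\frac{13}{84}}H^{\frac{55}{84}}
\ll\frac{MH^2}{|b|G^2}+G^{\frac{41}{28}}H^{2+\frac{13}{42}}.\]
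By the definition of $G$ the last term equals $MH^2/G^3$. Since $|b|\le2G$, the lemma follows.
\end{proof}

\begin{lemma}\label{corr}
Let $1\le|b|\le2G$ and $\xi,\xi'\in\R$. Let $\eta$ be smooth and supported on a subinterval of $[\frac13,3]$ of length at most $2|b|/G$, with $\eta^{(r)}\ll(x^\eps G/|b|)^r$ for all $r\ge0$. Then
\[I:=\int\eta(\mu)\,V\left(\xi-\frac\mu b\right)\overline{V\left(\xi'+\frac1{b\mu}\right)}\,d\mu\lle\frac HG.\]
\end{lemma}

\begin{proof}
Write $\delta=1/b$. By \eqref{vdef},
\[I=\sum_{m\in\xi+\Z}\ \sum_{n\in\xi'+\Z}\int\eta(\mu)\,w\left(\frac{m-\delta\mu}H\right)\overline{w\left(\frac{n+\delta/\mu}H\right)}e(\Phi(\mu))\,d\mu,\qquad
\Phi(\mu)=\frac x{m-\delta\mu}-\frac{x\mu}{n\mu+\delta}.\]
Only $m,n\in[H/2-3,2H+3]$ occur. We have
\[\Phi'(\mu)=x\delta\left(\frac1{(m-\delta\mu)^2}-\frac1{(n\mu+\delta)^2}\right),\]
which vanishes at $\mu_0=(m-\delta)/(n+\delta)\in[\frac15,5]$. The function $\Phi/(N\delta)$ satisfies the hypotheses of \eqref{sp} on $[\frac1{10},10]$, and each application of \eqref{sp} has error $\lle G^2/N$. Moreover $\mu_0=m/n+O(1/H)$ and $\Phi''(\mu_0)=2x\delta nm^{-3}(1+O(1/H))$, while
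\begin{align*}
\Phi(\mu_0)=x\,\frac{n-m+2\delta}{mn+\delta^2}
&=x\left(\frac1m-\frac1n+\frac{2\delta}{mn}-\frac{\delta^2}{m^2n}+\frac{\delta^2}{mn^2}+O(H^{-4})\right)\\
&=\frac xm-\frac xn+\frac{2x\delta}{(m+\frac\delta2)(n-\frac\delta2)}+O\left(\frac MH\right).
\end{align*}
These approximations change each main term by $\lle(G/N)^{1/2}M/H$. Summed over $m$ and $n$, all the errors are
\[\lle\frac{HG^2}M+(GN)^{\frac12}\ll\frac HG\]
by \eqref{sizes}. Up to a bounded constant factor, what remains is
\[\left(\frac{|b|}N\right)^{\frac12}\sum_{m,n}\eta\left(\frac mn\right)w_1\left(\frac mH\right)w_2\left(\frac nH\right)e\left(\frac xm-\frac xn+\frac{2x}{b(m+\frac\delta2)(n-\frac\delta2)}\right),\]
with the weights $w_1(u)=u^{3/2}w(u)$ and $w_2(u)=u^{-1/2}\overline{w(u)}$.

Separate the variables by Mellin inversion, $\eta(\mu)=\frac1{2\pi}\int\tilde\eta(i\nu)\mu^{-i\nu}d\nu$. Here
\[\tilde\eta(i\nu)\ll\frac{|b|}G\left(1+\frac{|b\nu|}{x^\eps G}\right)^{-A},\]
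so $\int|\tilde\eta(i\nu)|\,d\nu\lle1$ and the range $|\nu|>x^{2\eps}G$ is negligible. Now use Cauchy's inequality in $n$, and Lemma \ref{double} with $\theta=\delta/2$ and with $n-\delta/2$ in place of $n$. The remaining sum is
\[\lle\left(\frac{|b|}N\cdot H\cdot\frac{MH^2}{|b|G^2}\right)^{\frac12}=\frac HG.\qedhere\]
\end{proof}

\begin{prop}\label{key}
For $x^{0.27}\le H\le x^{0.3}$ we have
\[\tau(v)\lle\left(\frac x{HG}\right)^{\frac12}=\left(\frac{x^3}H\right)^{\frac{97}{750}}.\]
\end{prop}

\begin{proof}
For a smooth function $\Psi$ on $\R/\Z$ put $\tau^\circ(\Psi)=\sum_{n\ne0}\lambda^*(n)\int_0^1\Psi(\beta)e(n\beta)\,d\beta$. Thus $\tau(\phi)$ is the value of $\tau^\circ$ at the periodization of $\phi$. Norms and inner products in this proof are those of $L^2(\R/\Z)$. If $\Psi^{(r)}\ll xN^r$ for every $r$, then the terms with $|n|>x^\eps N$ are negligible, and \eqref{RS} gives
\begin{equation}\label{L2}
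\tau^\circ(\Psi)\lle N^{\frac12}\|\Psi\|+1.
\end{equation}
Note that $V^{(r)}\ll HN^r$. We also have
\begin{equation}\label{local}
\int_{\mathcal J}|V(\omega)|^2\,d\omega\ll\frac HG
\end{equation}
for every interval $\mathcal J$ of length $1/G$, and hence $\|V\|^2\ll H$. To see this, majorize $\mathcal J$ smoothly and expand the square. The diagonal gives $O(H/G)$. For $m\ne m'$ the phase $x/(\omega+m)-x/(\omega+m')$ has derivative of size $M|m-m'|$, and its higher derivatives are smaller. Two integrations by parts bound the corresponding term by $O(G^{-1}|m-m'|^{-2})$, since $G\le M$.

Fix a smooth $\chi\ge0$, supported on $[1,3]$, with $\sum_{p\in\Z}\chi(p-u)=1$ for all $u$. For a prime $q\in(G,2G]$ decompose
\[v(\omega)=\sum_{p\in\Z}\chi(p-q\omega)v(\omega).\]
The terms with $q\mid p$ have periodization $V(\omega)\sum_m\chi(q(m-\omega))$, which is supported on an arc of length $2/q$. By \eqref{L2} and \eqref{local} they contribute $\lle(NH/G)^{1/2}$ to $\tau(v)$.

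To each other term apply \eqref{aut}, with a matrix $\gamma$ whose first column is $(p,q)$. Then $\gamma\beta=\frac pq-\frac1{q(q\beta+r)}$, where $pr\equiv1\pmod q$. Periodizing in $\beta$ lets $r$ run over its whole residue class, and summing over $p$ periodizes $v$. These terms therefore contribute $\tau^\circ(\Psi_q)$, where
\[\Psi_q(\beta)=\sum_{r\in\Z,\ q\nmid r}\chi_1(q\beta+r)\,V\left(\frac{\bar r}q-\frac1{q(q\beta+r)}\right),\qquad\chi_1(s)=|s|^{-1-2it}\chi(1/s),\]
and $r\bar r\equiv1\pmod q$. The function $\chi_1$ is supported on $[\frac13,1]$, so at most one $r$ occurs for each $\beta$. Changing variables back to $\omega$ gives $\|\Psi_q\|^2\le\|V\|^2\ll H$. Since $qt\le N$, the function $\Psi_q$ satisfies the derivative bounds required for \eqref{L2}. Averaging over the $\gg G/\log G$ primes $q$, we find
\begin{equation}\label{avg}
|\tau(v)|^2\lle\frac{NH}G+N\max_{q\ne q'}|\langle\Psi_q,\Psi_{q'}\rangle|.
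\end{equation}

Expand the inner product as a sum over pairs $(r,r')$. Unfolding turns it into a sum of integrals over $\beta\in\R$, one for each class of $(r,r')$ modulo $(q,q')\Z$. Put
\[s=q\beta+r,\qquad s'=q'\beta+r',\qquad b=qr'-q'r=qs'-q's.\]
The integer $b$ determines the class. It is nonzero because $q\nmid q'r$, and $|b|\le2G$ because $s,s'\in[\frac13,1]$. Change variables to $\mu=s'/s$. Then
\[\frac{d\mu}{d\beta}=-\frac b{s^2},\qquad\frac1{qs}=\frac\mu b-\frac{q'}{qb},\qquad\frac1{q's'}=\frac q{q'b}-\frac1{b\mu}.\]
So the integral belonging to $b$ is $I/|b|$, where $I$ is as in Lemma \ref{corr} with
\[\xi=\frac{\bar r}q+\frac{q'}{qb},\qquad\xi'=\frac{\bar{r'}}{q'}-\frac q{q'b},\qquad\eta(\mu)=s^2\chi_1(s)\overline{\chi_1(\mu s)},\qquad s=\frac b{q\mu-q'}.\]
The hypotheses on $\eta$ hold, since $\mu=q'/q+b/(qs)$ with $1\le1/s\le3$, and $ds/d\mu=-qs^2/b$. Hence
\[\langle\Psi_q,\Psi_{q'}\rangle\lle\frac HG\sum_{1\le|b|\le2G}\frac1{|b|}\lle\frac HG.\]
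As $NH=x/H$, the proposition follows from \eqref{avg}.
\end{proof}

\subsection{Maass Forms: Conclusion}

\begin{proof}[Proof of Theorem \ref{maass}]
By partial summation, which costs a factor $t$, it is enough to prove the theorem for $\lambda^*$. If $t>x^\eps$ the bound is trivial for a suitable $A$. So assume that $t\le x^\eps$ and that $x$ is large. For $H\ge1$ let
\[\phi_H(\alpha)=\varphi(H\alpha)\int_0^xe(-u\alpha)\,du,\qquad\text{so that}\qquad
\tau(\phi_H)=\sum_{n\ne0}\lambda^*(n)\int_0^x\frac1H\,\hat\varphi\left(\frac{u-n}H\right)du.\]
The coefficient of $\lambda^*(n)$ differs from the indicator function of $(0,x]$ by
\[O\left((1+|n|/H)^{-A}+(1+|n-x|/H)^{-A}\right).\]
Take $H_0=x^{14163/51221}=x^{0.2765\ldots}$. By \eqref{RS}, H\"older's inequality and Lemma \ref{eighth},
\begin{equation}\label{smooth}
\sum_{1\le n\le x}\lambda^*(n)-\tau(\phi_{H_0})\lle H_0+H_0^{\frac78}x^{\frac{15}{136}}\ll x^\kappa.
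\end{equation}

The partial sums of $\lambda^*$ up to $Z$ are $o(Z)$, by \cite{HI} for instance. So $\tau(\phi_H)\to0$ as $H\to\infty$, and $\tau(\phi_{H_0})$ is the sum of $\tau(\phi_H-\phi_{2H})$ over $H=H_0,2H_0,4H_0,\ldots$. Now
\[(\phi_H-\phi_{2H})(\alpha)=Hg(H\alpha)(1-e(-x\alpha)),\qquad g(u)=\frac{\varphi(u)-\varphi(2u)}{2\pi iu},\]
and $g$ is supported on $\frac12\le|u|\le2$. By \eqref{aut} with $\gamma\omega=-1/\omega$, we may replace this function by
\[w\left(\frac\omega H\right)\left(1-e\left(\frac x\omega\right)\right),\qquad w(u)=H^{-2it}|u|^{-1-2it}g(-1/u).\]
The restriction of $w$ to $u>0$ is a weight. The part $\omega<0$ reduces to the same shape on replacing $\omega$ by $-\omega$ and conjugating, which only changes the sign of $t$. The term without $e(x/\omega)$ contributes $\lle H^{-2}$, by three integrations by parts. It remains to bound $\tau(v)$, with $v$ as in \eqref{vdef}.

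For $H\le x^{0.3}$ we use Proposition \ref{key}. For larger $H$, again put $N=x/H^2$. If $0<|n|\le8N$, the second derivative test gives $\int v(\omega)e(n\omega)\,d\omega\lle(H/N)^{1/2}$. If $|n|>8N$, integration by parts bounds this integral by $\lle H^{-2}|n|^{-3}$. By \eqref{RS}, it follows that $\tau(v)\lle(x/H)^{1/2}$. Summing over $H$,
\[\tau(\phi_{H_0})\lle\left(\frac{x^3}{H_0}\right)^{\frac{97}{750}}+x^{0.35}\ll x^\kappa.\]
Together with \eqref{smooth} this proves the theorem, after renaming $\eps$.
\end{proof}

The contribution of the Maass forms to our sum is controlled by the following consequence of \eqref{ps} and the bounds for $\rho_j$ and $\langle F,u_j\rangle$ in section 2.

\begin{prop}\label{cusp}
For every $A$, the sum over $j$ in \eqref{spec} contributes $O\big(\sqrt y\sum_jt_j^{-A}\|A_j\|_Y\big)$ to $\sum_{1\le h\le Y}a_h(y)e^{-2\pi hy}$.
\end{prop}

\section{The Main Theorem and its Corollaries}

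\begin{mt}
For a measurable function $\psi$ on $\R_{>0}$ with $\int_0^\infty|\psi(y)|(y^{-2}+y^{-3/2})\,dy<\infty$, put
\[S_f(\psi,Y)=\sum_{1\le h\le Y}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)(n(n+h))^{\frac{k-1}2}\int_0^\infty\psi(y)e^{-4\pi(n+h)y}y^{k-2}\,dy.\]
For $Y\ge1$, let $B_f(Y)$ be the least number such that, for all such $\psi$,
\[\left|S_f(\psi,Y)-\frac1{(4\pi)^k}\int_0^\infty\left(c_f(4\pi yY^2)-c_f(0)\right)\frac{\psi(y)}{y^2}\,dy\right|\le B_f(Y)\int_0^\infty\frac{|\psi(y)|}{y^{3/2}}\,dy.\]
Then, unconditionally:
\begin{enumerate}
\item[(i)] $B_f(Y)\ll_{k,\eps}Y^{\kappa+\eps}$, where $\kappa=\frac{18042}{51221}$;
\item[(ii)] $\frac1Z\int_1^ZB_f(Y)^2\,dY\ll_{k,\eps}Z^{\frac12+\eps}$ for $Z\ge1$;
\item[(iii)] $B_f(Y)$ is not $o(Y^{\frac14})$ as $Y\to\infty$.
\end{enumerate}
\end{mt}

\begin{proof}
By the Rankin--Selberg bound for $f$, the right side of \eqref{ah} is $O(1)$ even with absolute values inside. Fubini's theorem then identifies the difference in the statement with $\int_0^\infty\mathcal E(y,Y)\psi(y)y^{-2}dy$. Therefore
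\begin{equation}\label{Bsup}
B_f(Y)=\sup_{y>0}y^{-\frac12}|\mathcal E(y,Y)|.
\end{equation}
Propositions \ref{eis} and \ref{cusp} give, for every $A$,
\begin{equation}\label{Bbound}
B_f(Y)\ll1+\sum_jt_j^{-A}\|A_j\|_Y+\int_\R|t|e^{-|t|}\|\Delta_t\|_Y\,dt.
\end{equation}
Part (i) follows from Theorem \ref{maass} and \eqref{vor}.

For (ii) we use the classical argument of \cite[\S12.5]{Titchmarsh}. Let $\Delta$ be $A_j$ or $\Delta_t$. Correspondingly, let $L(s)$ be $L(s,u_j)$, with $t=t_j$, or $\zeta(s+it)\zeta(s-it)$. Fix $\sigma=\frac14+\eps$. The approximate functional equation and the mean value theorem for Dirichlet polynomials \cite[Theorems 5.3 and 9.1]{IK} give
\[\int_{-T}^T|L(1-\sigma+i\nu)|^2d\nu\ll(1+|t|)^CT^{1+\eps}\qquad(T\ge1).\]
By the functional equation, the same integral on the line $\sigma$ is $\ll(1+|t|)^CT^{3-4\sigma+\eps}$. Plancherel's formula for the Mellin transform now yields
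\[\int_0^\infty|\Delta(u)|^2u^{-2\sigma-1}\,du=\frac1{2\pi}\int_\R\left|\frac{L(\sigma+i\nu)}{\sigma+i\nu}\right|^2d\nu\ll(1+|t|)^C.\]
By Cauchy's inequality, $\int_1^Z\|\Delta\|_Y^2\,dY\ll(1+|t|)^CZ^{1+2\sigma}$. Applying Minkowski's inequality to \eqref{Bbound} proves (ii).

For (iii), choose $m\ge1$ with $a_m$ not identically zero. This is possible because a $\Gamma$-invariant function of $y$ alone is constant. Since $a_m$ is real analytic, there is $g\in C_c^\infty(\R_{>0})$, supported where $u^2\ge8\pi m$, with $\int g(u)a_m(u^{-2})\,du\ne0$. Consider
\[J(y)=\int F(u\sqrt y+iy)\,g(u)\,e\left(\frac m{u\sqrt y}\right)du\]
as $y\to0$. For $z=u\sqrt y+iy$ we have $-1/z=-1/(u\sqrt y)+iu^{-2}+O(\sqrt y)$. Insert the Fourier series of $F(-1/z)=F(z)$ and apply the Riemann--Lebesgue lemma. This shows that
\[J(y)\longrightarrow\int g(u)a_m(u^{-2})\,du\ne0.\]
On the other hand,
\[J(y)=\sum_{h\in\Z}a_h(y)g_y(h),\qquad g_y(h)=\int g(u)\,e\left(\frac{hyu+m/u}{\sqrt y}\right)du.\]
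We have $a_h(y)\ll1$. So integration by parts shows that the $h$ outside a range $c/y\le h\le1/(4\pi y)$ contribute $o(1)$, where $c=c(g)>0$. In that range the second derivative test gives $g_y\ll y^{1/4}$ and $g_y'\ll y^{3/4}$, so $g_y(h)e^{2\pi hy}$ has supremum and total variation $O(y^{-1/4})$. Also $c_f(4\pi yh^2)\ll y$ there.

If $B_f(Y)=o(Y^{1/4})$, then the sum of $a_h(y)e^{-2\pi hy}$ over any subinterval of this range is $o(y^{1/4})$, uniformly. Partial summation gives $J(y)=o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By \eqref{ah}, the error term is exactly $(4\pi)^kX\,\mathcal E(\frac1{4\pi X},Y)$. By \eqref{Bsup} this is $O(X^{1/2}B_f(Y))$. The first assertion follows from (i), and the second from (ii) and Chebyshev's inequality on dyadic intervals. The proof of (iii) used $\mathcal E(y,Y)$ only for $Y\le1/(4\pi y)$, that is, for $Y\le X$. This gives the last assertion.
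\end{proof}

Taking $\psi$ to be $(4\pi)^{k-1}/\Gamma(k-1)$ times the indicator function of $y>\frac{k-1}{4\pi X}$, we obtain the same improvement of \cite[Corollary 2]{Petrow}. Here $\Gamma(\cdot,\cdot)$ is the incomplete gamma function.

\begin{cor}
For $X>0$ and $Y\ge1$,
\begin{multline*}
\sum_{1\le h\le Y}\sum_{n\ge1}\lambda_f(n)\lambda_f(n+h)\left(\frac n{n+h}\right)^{\frac{k-1}2}\frac{\Gamma\left(k-1,(k-1)\frac{n+h}X\right)}{\Gamma(k-1)}\\
=-\frac{L(1,\sym^2f)}{2\zeta(2)}X+\frac{Y^2}{\Gamma(k-1)}\int_{(k-1)Y^2/X}^\infty\frac{c_f(u)}{u^2}\,du+O_{k,\eps}\left(X^{\frac12}Y^{\kappa+\eps}\right).
\end{multline*}
\end{cor}

\end{document}
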